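\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\aut}{\operatorname{aut}_1}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\epsilon}

\title[Comparing Cartan calculi on free loop spaces]
{A short proof of the comparison theorem for Cartan calculi on free loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simply-connected manifold $M$ carries two Cartan calculi. In one, the
Andr\'e--Quillen cohomology of the de Rham complex acts on its Hochschild homology.
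In the other, the homotopy groups of the monoid of self-equivalences of $M$ act on the
loop cohomology. Kuribayashi, Naito, Wakatsuki and Yamaguchi proved that Sullivan's
isomorphism identifies them. We deduce their theorem from the Hochschild version of
the formula $L_{fX}=fL_X+df\wedge\iota_X$, with $f$ the fundamental class of a sphere.
The underlying homotopy Cartan calculus is obtained from the identity $b'N=Nb$ by
adjoining two noncommuting variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{KNWY}, Kuribayashi, Naito, Wakatsuki and Yamaguchi give a geometric meaning
to the Lie derivative and the cap product on the Hochschild homology of a de Rham
complex. The purpose of this article is to give a short proof of their main theorem.

To state it, we start from the classical situation. A vector field $X$ on a manifold
$M$ acts on $\Omega^*(M)$ by the Lie derivative $L_X$ and the contraction $\iota_X$,
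and $L_X=[d,\iota_X]$. By analogy, a \emph{Cartan calculus} is a Lie algebra
representation $L$ on a space with a differential $\partial$, together with a linear
family of operators $e$ such that $L=[\partial,e]$. In what follows, $\partial$ is
either Connes' operator $B$ on Hochschild homology or the Batalin--Vilkovisky operator
$\Delta$ on the cohomology of the free loop space $LM$. We write $\aut(M)$ for the
identity component of the monoid of self-homotopy equivalences of $M$, and $\Phi$ for
Sullivan's isomorphism; see Section~\ref{sect:prelim}.

\begin{thm}[{\cite[Theorem 1.1]{KNWY}}]\label{thm:main}
Let $M$ be a simply-connected manifold of finite type. For $*>1$, the diagram
\[
\xymatrix@C35pt@R22pt{
H^{-*}_{AQ}(\Omega^*(M)) \ar[r]^-{{}_aL}_-{e} & \big(\End(HH_*(\Omega^*(M))),B\big)\\
\pi_*(\aut(M))\otimes\R \ar[r]^-{L}_-{(-1)^*e} \ar[u]^-{\Phi}_-{\cong}
 & \big(\Der(H^*(LM;\R)),\Delta\big) \ar[u]_-{\ell}
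}
\]
commutes and has the following properties.
\begin{enumerate}
\item The upper row is a Cartan calculus, induced by a homotopy Cartan calculus in the
sense of \cite{FK} on the Hochschild complex. In particular, ${}_aL_\eta=[B,e_\eta]$.
\item The lower row, defined in \eqref{eq:geom} by looping the adjoint of a class
$\alpha\in\pi_n(\aut(M))$, is a Cartan calculus with values in derivations. In
particular, $L_\alpha=[\Delta,(-1)^ne_\alpha]$.
\item The map $\ell$ is the monomorphism induced by the isomorphism
$HH_*(\Omega^*(M))\cong H^*(LM;\R)$ of Burghelea and Vigu\'e-Poirrier \cite{BV}, and
$\ell(\Delta)=B$.
\end{enumerate}
\end{thm}

\begin{rem}
The finite type hypothesis is also present in \cite[Propositions 4.3 and 4.4]{KNWY}.
It serves only to make the classical theorems behind the two vertical maps available.
\end{rem}

The idea of the proof is as follows. For a function $f$, the magic formula gives
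\begin{equation}\label{eq:classical}
L_{fX}=[d,f\iota_X]=fL_X+df\wedge\iota_X .
\end{equation}
Thus $L_X$ and $\iota_X$ are the two coefficients of a single Lie derivative. Now the
adjoint $F\colon S^n\times M\to M$ of $\alpha$ is modeled by $1+\eps\theta$, where
$\theta$ represents $\Phi(\alpha)$ and $\eps$ is the fundamental class of $S^n$. To
first order in $\eps$, this morphism acts on Hochschild chains by $L_{\eps\theta}$, and
the computation \eqref{eq:classical} turns this into
$\eps L_\theta+(-1)^n(B\eps)e_\theta$. On the other hand, the geometric operations are
by definition the coefficients of $\eps$ and $\Delta\eps$ in $(LF)^*$. So both
comparisons follow at once from naturality.

We comment on earlier work. The proof in \cite{KNWY} introduces an intermediate calculus
on the Sullivan model of $LM$. It makes four comparisons, two with the Hochschild
complex and two with geometry \cite[Theorem 3.8, Propositions 4.3 and 4.4]{KNWY}, the
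last of which uses Brown--Szczarba models. The Lie property of the geometric $L$ is
checked separately on Samelson products. Here Proposition~\ref{prop:expansion} replaces
the four comparisons, and the lower row inherits its Lie property from the upper one.
Naito \cite{Naito} proves the magic formula for the homological version of the lower
row directly, but does not compare it with Hochschild homology.

Several ingredients are borrowed. Reading off a coefficient from a model of $LF$ is the
method of \cite[Proposition 4.4]{KNWY}; the change is to do so in Hochschild homology,
by means of \eqref{eq:classical}. Lemma~\ref{lem:natural} is known
(compare \cite{VB,Jones} and \cite[Lemma 4.10]{KNWY}), and we prove it by the
adjunction argument which \cite[Appendix B]{KNWY} applies to $L$. The homotopy formula
in Proposition~\ref{prop:calculus} goes back to Rinehart \cite{Rinehart} and Goodwillie
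\cite{Goodwillie}, and the proposition itself is \cite[Proposition 3.7(2)]{KNWY}. We
give a proof which avoids the term-by-term cancellation. Ginzburg and Schedler \cite{GS}
use a noncentral variable to a similar end for double derivations. Beyond standard
facts on Hochschild complexes and Sullivan models, we quote only the theorems which
define $\Phi$ and $\ell$.

Section~\ref{sect:prelim} fixes the conventions and describes the two vertical maps.
Section~\ref{sect:alg} contains the algebra. Theorem~\ref{thm:main} is proved in
Section~\ref{sect:geom}, and Section~\ref{sect:ex} illustrates the sign $(-1)^*$.

\section{Preliminaries}\label{sect:prelim}

Coefficients are real, gradings are cohomological and $[\ ,\ ]$ is the graded
commutator. We write (C)DGA for (commutative) unital differential graded algebra.

\subsection{The Hochschild complex}
Let $(A,d)$ be a DGA and put $|sa|=|a|-1$. A chain $c=a_0[a_1|\cdots|a_k]$ is the word
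$sa_0\otimes\cdots\otimes sa_k$, placed in degree $|a_0|+|sa_1|+\cdots+|sa_k|$. For a
derivation $\theta$ of $A$, put
\begin{align*}
tc&=(-1)^{|sa_k|(|sa_0|+\cdots+|sa_{k-1}|)}a_k[a_0|\cdots|a_{k-1}],
& \sigma c&=1[a_0|\cdots|a_k],\\
\mu c&=(-1)^{|a_0|}a_0a_1[a_2|\cdots|a_k]\quad(0\text{ if }k=0),
& \theta_0c&=\theta(a_0)[a_1|\cdots|a_k].
\end{align*}
The conjugates $\mu_i=t^i\mu t^{-i}$ and $\theta_i=t^i\theta_0t^{-i}$ perform the same
operations at the $i$th letter, with the Koszul sign. On words with $k+1$ letters, put
\[
N=\sum_{i=0}^kt^i,\quad b'=\sum_{i=0}^{k-1}\mu_i,\quad b=b'+\mu_k,\quad
L_\theta=\sum_{i=0}^k\theta_i,\quad B=\sigma N .
\]
We use the standard identities (see \cite[Section 2.1]{Loday})
\begin{equation}\label{eq:standard}
b^2=0,\qquad b'N=Nb,\qquad b\sigma+\sigma b'=1-t,\qquad \mu\sigma=1 .
\end{equation}
The Hochschild complex $C_*(A)$ is the quotient by the \emph{degenerate} words, those
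with $a_i\in\R$ for some $i\geq1$. Its differential is $D=L_d+b$, and
$(C_*(A),D,B)$ is a mixed complex. These signs agree with those of \cite{KNWY}.

The functor $HH_*=H(C_*(\ ),D)$ sends quasi-isomorphisms to isomorphisms, so it is
defined on the homotopy category of CDGAs. For a CDGA, it is an algebra under the
shuffle product. The product of $f\in A$ with $c$ is $fa_0[a_1|\cdots|a_k]$.

\subsection{Sullivan's isomorphism}
All spaces below are connected with finite Betti numbers. A \emph{model} of $X$ is a
CDGA with a chosen isomorphism to $A_{PL}(X)\otimes\R$ in the homotopy category. A
morphism of models \emph{represents} a map if it corresponds to the induced morphism
under these isomorphisms. When the source is a Sullivan algebra, representatives exist
and are unique up to homotopy. Tensor products model products, and $\Omega^*(M)$ is a
model of $M$; see \cite[Sections 11 and 12]{FHT}. We use the model $\wedge(\tau)$ of
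$S^1$ and the model
\[
E=\R[\eps]/(\eps^2),\qquad |\eps|=n\geq 2,
\]
of $S^n$, where $\tau$ and $\eps$ are the fundamental classes.

Let $A$ be the minimal Sullivan model of $M$. Then $HH_*(\Omega^*(M))=HH_*(A)$, and
$H^*_{AQ}(\Omega^*(M))$ is the cohomology of $\Der(A)$ for the differential
$\delta=[d,\ ]$. A cocycle $\theta\in\Der(A)$ of degree $-n$ gives a morphism of CDGAs
\[
g_\theta\colon A\to E\otimes A,\qquad g_\theta(a)=a+\eps\,\theta(a).
\]
For $\alpha\in\pi_n(\aut(M))$, the adjoint $F_\alpha\colon S^n\times M\to M$ is
represented by some $g_\theta$, and one defines $\Phi(\alpha)=[\theta]$. Sullivan's
theorem \cite{Sullivan} (see \cite[Theorems 3.6 and 4.3]{FLS}) states that this gives a
well-defined isomorphism of graded Lie algebras from $\pi_*(\aut(M))\otimes\R$, with
the Samelson product, to $H^{-*}(\Der(A))$.

\subsection{Loop cohomology}
Let $X$ be simply connected, with minimal model $A=\wedge V$. Put
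$\LL_A=\wedge(V\oplus sV)$. Let $s$ be the derivation with $s(v)=sv$ and $s(sv)=0$, and
extend $d$ so that $[d,s]=0$. We quote two classical results.

\begin{thm}\label{thm:classical}
\begin{enumerate}
\item \emph{(\cite{VS}; see also \cite[Theorem 1.1]{BM}.)} The CDGA $\LL_A$ is a model
of $LX$ for which the evaluation $\ev\colon S^1\times LX\to X$ is represented by
$\kappa(a)=a+\tau\,sa$.
\item \emph{(\cite[Theorem 2.4]{BV}.)} The map $\Theta\colon C_*(A)\to\LL_A$ given by
$\Theta(a_0[a_1|\cdots|a_k])=\frac1{k!}a_0\,sa_1\cdots sa_k$ is a multiplicative
quasi-isomorphism with $\Theta B=s\Theta$.
\end{enumerate}
\end{thm}

Together they give an isomorphism of algebras
\[
J\colon HH_*(A)\xrightarrow{\ \cong\ }H^*(LX).
\]
Since $HH_*$ is defined on the homotopy category, $J$ makes sense for every model of
$X$. Recall that $\Delta$ is defined by the condition that the rotation
$S^1\times LX\to LX$ induces $w\mapsto 1\otimes w+\tau\otimes\Delta w$.

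\begin{lem}\label{lem:natural}
\begin{enumerate}
\item If $\varphi$ represents a map $f\colon X'\to X$ of simply-connected spaces, then
$(Lf)^*\circ J=J\circ HH_*(\varphi)$.
\item One has $JB=\Delta J$. In particular, $B$ is a derivation of $HH_*(A)$.
\item For a cocycle $a\in A$, one has $J[a]=\ev_0^*[a]$, where $\ev_0$ is the evaluation
at $0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may work with minimal models. For any CDGA $C$, the assignment
$\beta\mapsto(1\otimes\beta)\kappa$ is a bijection from morphisms $\LL_A\to C$ to
morphisms $A\to\wedge(\tau)\otimes C$. Indeed, $\beta(v)$ and $\beta(sv)$ are the
coefficients of $1$ and $\tau$ in the image of $v$. Applied to $C\otimes\wedge(p,dp)$
with $|p|=0$, this shows that the bijection preserves and reflects homotopy. By
Theorem~\ref{thm:classical}(1) and the uniqueness of representatives, it follows that
\begin{center}
$\beta$ represents $h\colon Y\to LX$ if and only if $(1\otimes\beta)\kappa$ represents
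$\ev\circ(1\times h)$.
\end{center}

For (1), let $\beta$ be the extension of $\varphi$ which commutes with $s$. Then
$(1\otimes\beta)\kappa=\kappa\varphi$ represents $f\circ\ev=\ev\circ(1\times Lf)$, so
$\beta$ represents $Lf$. Clearly $\beta\Theta=\Theta\,C_*(\varphi)$.

For (2), let $\beta=1+\tau's$, where $\tau'$ is the class of a second circle. Then
$(1\otimes\beta)\kappa(a)=a+(\tau+\tau')sa$, which represents
$(\phi,\phi',\gamma)\mapsto\gamma(\phi+\phi')$. So $\beta$ represents the rotation, and
the derivation $s$ induces $\Delta$.

For (3), put $\tau=0$ in $\kappa$.
\end{proof}

\section{Algebraic Cartan calculi}\label{sect:alg}

\subsection{The homotopy Cartan calculus on the Hochschild complex}
We need the notion of Fiorenza and Kowalzig only in the case where their homotopy $T$
is zero.

\begin{defn}[{\cite[Definitions 3.1 and 3.7]{FK}}]\label{defn:calculus}
Let $(\mathfrak g,\delta)$ be a dg Lie algebra and $(C,D,B)$ a mixed complex. Linear maps
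$e,L,S\colon\mathfrak g\to\End(C)$ of degrees $1,0,-1$ form a \emph{homotopy Cartan
calculus} if, for all $\theta,\rho\in\mathfrak g$,
\begin{gather}
L_\theta=[B,e_\theta]+[D,S_\theta]+S_{\delta\theta},\qquad
[D,e_\theta]+e_{\delta\theta}=0,\label{eq:hC1}\\
[B,S_\theta]=0,\qquad [e_\theta,L_\rho]=e_{[\theta,\rho]},\qquad
[S_\theta,L_\rho]=S_{[\theta,\rho]}.\label{eq:hC2}
\end{gather}
\end{defn}

For a derivation $\theta$ of a DGA $A$, define on words with $k+1$ letters
\[
e_\theta=\mu\theta_1,\qquad K_\theta=\sum_{j=1}^k\sum_{m=0}^{k-j}t^m\theta_j,\qquad
S_\theta=\sigma K_\theta .
\]
Explicitly, $e_\theta$ is the cap product
\begin{equation}\label{eq:cap}
e_\theta(a_0[a_1|\cdots|a_k])
=(-1)^{|\theta||a_0|+|\theta|+|a_0|}a_0\theta(a_1)[a_2|\cdots|a_k].
\end{equation}
Since $\theta(1)=0$, the operators $e_\theta$, $L_\theta$ and $S_\theta$ descend to
$C_*(A)$.

\begin{prop}\label{prop:calculus}
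The maps $e,L,S$ form a homotopy Cartan calculus of $\Der(A)$ on $C_*(A)$, and $L$ is a
morphism of dg Lie algebras. Consequently, they induce a Cartan calculus of
$H^*(\Der(A))$ on $(HH_*(A),B)$.
\end{prop}

\begin{proof}
\emph{Step 1: the formal identities.}
For a derivation $\rho$, the operator $L_\rho$ commutes in the graded sense with $t$,
with $\mu$ (by the Leibniz rule) and with $\sigma$ (as $\rho(1)=0$). Moreover,
$[\theta_j,L_\rho]=[\theta,\rho]_j$. This gives $[L_\theta,L_\rho]=L_{[\theta,\rho]}$,
$[b,L_\rho]=0$ and the last two identities in \eqref{eq:hC2}. Taking $\rho=d$, we also
get
\[
[D,L_\theta]=L_{\delta\theta},\qquad [L_d,e_\theta]=-e_{\delta\theta},\qquad
[L_d,S_\theta]=-S_{\delta\theta}.
\]
Both $BS_\theta$ and $S_\theta B$ vanish on $C_*(A)$, because the letter $1$ inserted by
the first $\sigma$ is either killed by $\theta$ or moved inside the brackets by the
second. It remains to prove \eqref{eq:hC1}, which now reads
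\begin{equation}\label{eq:goal}
L_\theta=[B,e_\theta]+[b,S_\theta],\qquad [b,e_\theta]=0 .
\end{equation}
We do so before dividing by degenerate words.

\emph{Step 2: two noncommuting variables.}
Let $A'=A\otimes\R\langle x,y\rangle$, where $x$ and $y$ have degree $0$ and commute
with $A$ but not with each other. Then $y\theta$ is a derivation of the subalgebra
$A[y]$. On chains of $A'$, let $r$ be the multiplication of $a_0$ by $x$ on the right.
It commutes with $\mu_i$ for $i\geq1$, so
\[
[b,r](a_0[a_1|\cdots|a_k])=(-1)^{|a_0|}a_0(xa_1-a_1x)[a_2|\cdots|a_k].
\]
This vanishes if $a_1\in A$. Hence, for a chain $c$ of $A$, only the term $(y\theta)_1$
of $L_{y\theta}$ contributes to
\begin{equation}\label{eq:key}
[b,r]L_{y\theta}\,c=(e_\theta c)(xy-yx),
\end{equation}
where the factor $xy-yx$ is placed in the zeroth letter. The operators $[b,r]$ and
$L_{y\theta}$ commute with $b$ in the graded sense, and $c\mapsto c\,(xy-yx)$ is
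injective and commutes with $b$. Therefore $[b,e_\theta]=0$.

For monomials $w_i$ in $x$ and $y$, put
\[
P(a_0w_0[a_1w_1|\cdots|a_kw_k])=
\begin{cases}a_0[a_1|\cdots|a_k]&\text{if }w_0w_1\cdots w_k=xy,\\
0&\text{otherwise.}\end{cases}
\]
As $b'$ does not change the order of the letters, $Pb'=b'P$. In
$t^mr(y\theta)_jc$ with $0\leq j,m\leq k$, the variable $x$ precedes $y$ exactly when
$j\geq1$ and $j+m\leq k$. Thus $K_\theta=PNrL_{y\theta}$. Now $b'N=Nb$ and
\eqref{eq:key} give
\begin{equation}\label{eq:K}
b'K_\theta=PNbrL_{y\theta}=PNrbL_{y\theta}+PN[b,r]L_{y\theta}
=(-1)^{|\theta|}K_\theta b+Ne_\theta .
\end{equation}

\emph{Step 3: the homotopy formula.}
Since $t^{k+1-j}\theta_j=\theta_0t^{-j}$, summing over $m$ yields
\[
(1-t)K_\theta=\sum_{j=1}^k(\theta_j-\theta_0t^{-j})=L_\theta-\theta_0N .
\]
By \eqref{eq:standard} and \eqref{eq:K}, it follows that
\[
[b,S_\theta]=(1-t)K_\theta-\sigma\big(b'K_\theta-(-1)^{|\theta|}K_\theta b\big)
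=L_\theta-\theta_0N-Be_\theta .
\]
Finally, $(-1)^{|\theta|}e_\theta B=(-1)^{|\theta|}\mu\theta_1\sigma N
=\mu\sigma\theta_0N=\theta_0N$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The morphism $1+\eps\theta$ on Hochschild homology}
Let $A$ be a model of a simply-connected space. We grade $C_*(E\otimes A)$ by
\emph{weight}, the number of factors $\eps$ in a word. This grading is compatible with
$D$, $B$ and the shuffle product, and the part of weight zero is $C_*(A)$. The next
proposition is the Hochschild form of \eqref{eq:classical}.

\begin{prop}\label{prop:expansion}
Let $\theta\in\Der(A)$ be a cocycle of degree $-n$ and let $z\in HH_*(A)$. Modulo
classes of weight at least $2$, one has
\[
HH_*(g_\theta)z\equiv z+\eps\cdot L_\theta z+(-1)^n(B\eps)\cdot e_\theta z
\qquad\text{in }HH_*(E\otimes A).
\]
\end{prop}

\begin{proof}
The formula $\xi(a)=\eps\,\theta(a)$, $\xi(\eps a)=0$ defines a cocycle
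$\xi\in\Der(E\otimes A)$ of degree $0$. The map $C_*(g_\theta)$ applies $1+\xi$ to every
letter, so its components of weights $0$ and $1$ are the inclusion and $L_\xi$. By
\eqref{eq:cap}, $e_\xi c=(-1)^n\eps\cdot e_\theta c$ for $c\in C_*(A)$. By
Lemma~\ref{lem:natural}(2), $B$ is a derivation of $HH_*(E\otimes A)$. Applying the
magic formula of Proposition~\ref{prop:calculus} first to $\xi$ and then to $\theta$,
we obtain
\begin{align*}
L_\xi z=Be_\xi z+e_\xi Bz
&=(-1)^n\big(B(\eps\cdot e_\theta z)+\eps\cdot e_\theta Bz\big)\\
&=(-1)^n(B\eps)\cdot e_\theta z+\eps\cdot\big(Be_\theta z+(-1)^ne_\theta Bz\big)\\
&=(-1)^n(B\eps)\cdot e_\theta z+\eps\cdot L_\theta z. \qedhere
\end{align*}
\end{proof}

\section{Geometric counterparts and the comparison}\label{sect:geom}

\subsection{The geometric operations}
Let $n\geq2$. Put $u=\ev_0^*(\eps)\in H^n(LS^n)$ and $\bar u=\Delta u$. By
Lemma~\ref{lem:natural}, we have $u=J(\eps)$ and $\bar u=J(B\eps)$.

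\begin{lem}\label{lem:sphere}
The classes $1,\bar u,u$ form a basis of $H^{\leq n}(LS^n)$, and $J$ maps the part of
$HH_*(E)$ of weight at least $2$ into $H^{>n}(LS^n)$.
\end{lem}

\begin{proof}
In weight $0$, the complex $C_*(E)$ is spanned by $1$. In weight $q\geq1$, it is spanned
by $1[\eps|\cdots|\eps]$ and $\eps[\eps|\cdots|\eps]$, of degrees $q(n-1)$ and
$q(n-1)+1$. For $q=1$, these are the cycles $B\eps$ and $\eps$. For $q\geq2$, the only
one of degree at most $n$ is $1[\eps|\eps]$ with $n=2$. It is not a cycle, its boundary
being $2\eps[\eps]$.
\end{proof}

Let $\alpha\in\pi_n(\aut(M))$ and consider $LF_\alpha\colon LS^n\times LM\to LM$. The
operations $L_\alpha$ and $e_\alpha$ of \cite[Section 4.1]{KNWY} are $(LF_\alpha)^*$
followed by integration along $u$ and $\bar u$, respectively. In other words, they are
defined by
\begin{equation}\label{eq:geom}
(LF_\alpha)^*w\equiv1\otimes w+u\otimes L_\alpha w+\bar u\otimes e_\alpha w
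\end{equation}
modulo the ideal $I=H^{>n}(LS^n)\otimes H^*(LM)$. The products $u^2$, $u\bar u$ and
$\bar u^2$ have weight $2$, so they lie in $H^{>n}(LS^n)$. Since $(LF_\alpha)^*$ is
multiplicative, $L_\alpha$ and $e_\alpha$ are therefore derivations of $H^*(LM)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the minimal model of $M$. Proposition~\ref{prop:calculus} provides the upper
row, with ${}_aL_{[\theta]}=L_\theta$, and proves (1). Put $\ell(\phi)=J^{-1}\phi J$.
This map is injective and preserves brackets, and $\ell(\Delta)=B$ by
Lemma~\ref{lem:natural}(2). This proves (3).

Lemma~\ref{lem:natural}(1), applied to the projections of $S^n\times M$, shows that $J$
identifies the multiplication $HH_*(E)\otimes HH_*(A)\to HH_*(E\otimes A)$ with the
K\"unneth isomorphism for $LS^n\times LM$. The multiplication is thus bijective, and it
preserves weights. By Lemma~\ref{lem:sphere}, $J$ sends every class of weight at least
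$2$ into $I$.

Let $g_\theta$ represent $F_\alpha$, so that $\Phi(\alpha)=[\theta]$. By
Lemma~\ref{lem:natural}(1) and Proposition~\ref{prop:expansion}, we have modulo $I$
\[
(LF_\alpha)^*Jz=J\,HH_*(g_\theta)z\equiv
1\otimes Jz+u\otimes JL_\theta z+(-1)^n\bar u\otimes Je_\theta z .
\]
Comparison with \eqref{eq:geom} gives
\[
\ell(L_\alpha)={}_aL_{\Phi(\alpha)}\qquad\text{and}\qquad
\ell\big((-1)^ne_\alpha\big)=e_{\Phi(\alpha)} .
\]
Since $\ell$ is injective, $L_\alpha$ and $e_\alpha$ are additive in $\alpha$. They
therefore extend linearly to $\pi_n(\aut(M))\otimes\R$, and the diagram commutes. As
$\Phi$ and $\ell$ preserve brackets and $\ell(\Delta)=B$, the lower $L$ is a morphism of
Lie algebras and $L_\alpha=[\Delta,(-1)^ne_\alpha]$. This proves (2).
\end{proof}

\subsection{Other descriptions of the upper row}
The upper row is described in two further ways in \cite{KNWY}. The proof above uses
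neither, but it shows that both give the same operators.

\begin{rem}
Any cofibrant replacement $Q$ of $\Omega^*(M)$ may take the place of $A$. Let
$\psi\colon A\to Q$ be a quasi-isomorphism of models. Cocycles $\theta\in\Der(A)$ and
$\theta'\in\Der(Q)$ define the same Andr\'e--Quillen class when
$\theta'\psi-\psi\theta=[d,\lambda]$ for a derivation $\lambda\colon A\to Q$ along
$\psi$. In that case
\[
\psi+\eps\big(\psi\theta+[d,p\lambda]\big)\colon A\to E\otimes\wedge(p,dp)\otimes Q
\]
is a homotopy from $(1\otimes\psi)g_\theta$ to $g_{\theta'}\psi$. So $g_{\theta'}$ also
represents $F_\alpha$, and the proof applies unchanged.
\end{rem}

\begin{rem}
For a cocycle $\theta$ of degree $-n$, consider the derivations of $\LL_A$ given by
\[
L'_\theta v=\theta v,\quad L'_\theta sv=(-1)^ns\theta v,\quad
e'_\theta v=0,\quad e'_\theta sv=(-1)^n\theta v .
\]
Let $R$ be the algebra with basis $1,\eps,s\eps$ in which all products of $\eps$ and
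$s\eps$ vanish. Let $G\colon\LL_A\to R\otimes\LL_A$ be the morphism which extends
$g_\theta$ and commutes with $s$. Then $G=1+\eps L'_\theta+(-1)^n(s\eps)e'_\theta$ on
generators, and hence everywhere. The formula for $\Theta$ also defines a multiplicative
chain map $C_*(E\otimes A)\to R\otimes\LL_A$. It kills weights at least $2$ and
satisfies $\Theta\,C_*(g_\theta)=G\Theta$. Applying it to
Proposition~\ref{prop:expansion}, we see that $H(\Theta)$ carries $L_\theta$ and
$e_\theta$ to the operators induced by $L'_\theta$ and $e'_\theta$.
\end{rem}

\section{An example}\label{sect:ex}

\begin{ex}
Let $M=S^3$, with $A=\wedge(v)$, and let $F_\alpha\colon S^3\times S^3\to S^3$ be the
multiplication of unit quaternions. It is represented by $v\mapsto v+\eps$, so
$\theta=\partial/\partial v$. We have $H^*(LS^3)=\wedge(v,\bar v)$ with
$\bar v=\Delta v$, and $(LF_\alpha)^*$ sends $v$ to $v+u$ and $\bar v$ to
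$\bar v+\bar u$. Thus $L_\alpha=\partial/\partial v$ and
$e_\alpha=\partial/\partial\bar v$. On the algebraic side, $\bar v=J(1[v])$, and
\eqref{eq:cap} gives $e_\theta(1[v])=-1$. This is the sign $(-1)^3$ of
Theorem~\ref{thm:main}. The summand $\bar u^2$ of $(LF_\alpha)^*\bar v^2$ shows that the
terms of weight $2$ in Proposition~\ref{prop:expansion} need not vanish.
\end{ex}

\begin{thebibliography}{KNWY}

\bibitem[BM]{BM} U. Buijs and A. Murillo, Basic constructions in rational homotopy
theory of function spaces, \emph{Ann. Inst. Fourier} 56 (2006), 815--838.

\bibitem[BV]{BV} D. Burghelea and M. Vigu\'e-Poirrier, Cyclic homology of commutative
algebras I, in \emph{Algebraic topology, rational homotopy}, Lecture Notes in Math.
1318, Springer, 1988, 51--72.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy
theory}, Graduate Texts in Math. 205, Springer, 2001.

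\bibitem[FLS]{FLS} Y. F\'elix, G. Lupton and S. B. Smith, The rational homotopy type of
the space of self-equivalences of a fibration, \emph{Homology Homotopy Appl.} 12 (2010),
371--400.

\bibitem[FK]{FK} D. Fiorenza and N. Kowalzig, Higher brackets on cyclic and negative
cyclic (co)homology, \emph{Int. Math. Res. Not.} 2020, no. 23, 9148--9209.

\bibitem[GS]{GS} V. Ginzburg and T. Schedler, Free products, cyclic homology, and the
Gauss--Manin connection, with an appendix by B. Tsygan, arXiv:0803.3655.

\bibitem[Go]{Goodwillie} T. G. Goodwillie, Cyclic homology, derivations, and the free
loopspace, \emph{Topology} 24 (1985), 187--215.

\bibitem[Jo]{Jones} J. D. S. Jones, Cyclic homology and equivariant homology,
\emph{Invent. Math.} 87 (1987), 403--423.

\bibitem[KNWY]{KNWY} K. Kuribayashi, T. Naito, S. Wakatsuki and T. Yamaguchi, Cartan
calculi on the free loop spaces, arXiv:2207.05941.

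\bibitem[Lo]{Loday} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math.
Wiss. 301, Springer, 1998.

\bibitem[Na]{Naito} T. Naito, Cartan calculus in string topology, \emph{Proc. Amer.
Math. Soc.} 152 (2024), 1789--1801.

\bibitem[Ri]{Rinehart} G. S. Rinehart, Differential forms on general commutative
algebras, \emph{Trans. Amer. Math. Soc.} 108 (1963), 195--222.

\bibitem[Su]{Sullivan} D. Sullivan, Infinitesimal computations in topology,
\emph{Publ. Math. IH\'ES} 47 (1977), 269--331.

\bibitem[VB]{VB} M. Vigu\'e-Poirrier and D. Burghelea, A model for cyclic homology and
algebraic K-theory of 1-connected topological spaces, \emph{J. Differential Geom.} 22
(1985), 243--253.

\bibitem[VS]{VS} M. Vigu\'e-Poirrier and D. Sullivan, The homology theory of the closed
geodesic problem, \emph{J. Differential Geom.} 11 (1976), 633--644.

\end{thebibliography}

\end{document}
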